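\documentclass[12pt,prd,aps,amssymb,amsmath,tightenlines]{revtex4}

\def\cPT{\mathcal{PT}}
\def\cE{\mathcal E}
\def\cR{\mathcal R}
\def\cN{\mathcal N}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Exact asymptotic error of energy levels calculated from the
small-energy series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper finds the exact leading error of the energy levels that are obtained
by Pad\'e summation of the small-energy series of Bender and Jones. For a
parity-symmetric potential $V(x)$ of power-like growth, the error after $n$
terms is given in closed form by the value of the eigenfunction at the single
point $X$ where $X\sqrt{V(X)}=n+1$. The formula includes the multiplicative
constant and holds uniformly for all levels below $(1-\epsilon)V(X)$. This range
is sharp: above $(1+\epsilon)V(X)$ the relative errors stay bounded away from
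zero. For $V=|x|^N$ each level converges like $(n!)^{-2N/(N+2)}$, up to an
exponential factor, and the number of accurate levels grows linearly with $n$.
The same factorial convergence is proved for all levels of the $\cPT$-symmetric
potentials $-(ix)^N$ with $N>2$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

This paper determines how many energy levels can be extracted by Pad\'e
summation from $n$ terms of a perturbation series in powers of the energy, and
how accurate each of them is. The series was proposed by Bender and Jones
\cite{BJ} and was extended to nonsymmetric potentials by Amore and Fern\'andez
\cite{AF}. When truncated, it gives the ground-state energy $E^{(0)}$ with a
geometrically small error of order $(E^{(0)}/E^{(1)})^n$. Bender and Jones also
saw in examples that Pad\'e approximants reproduce the first few excited levels,
but they gave no estimate of the error. We derive an exact asymptotic formula
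for it.

We consider the eigenvalue problem
\begin{equation}
-\psi''(x)+V(x)\psi(x)=E\psi(x),
\label{schr}
\end{equation}
where $V$ is even, continuous, and nonnegative. Beyond some point $x_0>0$ we
require that $V$ be positive and twice continuously differentiable, with
\begin{equation}
0<c_0\leq xV'/V\leq C_0,\qquad x^2|V''|\leq C_0V\qquad(x\geq x_0).
\label{hyp}
\end{equation}
This class contains $|x|^N$ for all $N>0$ and all nonconstant nonnegative even
polynomials, including multiple wells. The levels are $E^{(0)}<E^{(1)}<\cdots$,
and the real eigenfunctions $\Psi_j(x)$ are normalized on the whole line.

Let $\psi(x)$ be the solution of (\ref{schr}) that decays as $x\to+\infty$, and
let
\begin{equation}
m(E)=\psi'(0)/\psi(0).
\end{equation}
The zeros of $m$ are the even levels and its poles are the odd levels. The
series of Ref.~\cite{BJ} is $1-m(E)/m(0)=a_1E+a_2E^2+\cdots$. From
$a_1,\ldots,a_n$ one forms the Pad\'e approximant $m_n(E)$ to $m(E)$ whose
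numerator and denominator have degrees $\lceil n/2\rceil$ and
$\lfloor n/2\rfloor$. Its zeros and poles are positive and interlace. Listed
together in increasing order, they are the approximate levels
$E_n^{(0)}<\cdots<E_n^{(n-1)}$.

The order $n$ selects a point $X$ on the $x$ axis. For large $n$ we define
\begin{equation}
k=n+1,\qquad X\sqrt{V(X)}=k,\qquad\beta=\sqrt{V(X)},\qquad
\kappa=\sqrt{\beta^2-E}\quad(\re\kappa>0).
\label{defs}
\end{equation}
Our principal result is that for every $\epsilon>0$, as $n\to\infty$,
\begin{equation}
E_n^{(j)}-E^{(j)}\sim4\kappa\,\Psi_j^2(X)\,e^{2X\kappa}
\left(\frac{\beta-\kappa}{\beta+\kappa}\right)^k
\qquad\big[E^{(j)}\leq(1-\epsilon)V(X)\big],
\label{main}
\end{equation}
where $\kappa$ is evaluated at $E=E^{(j)}$. The ratio of the two sides tends to
1 {\it uniformly} over all levels in this range. The range cannot be enlarged
past $V(X)$, because there is an $\epsilon'>0$, depending only on $\epsilon$ and
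$V$, such that for all large $n$
\begin{equation}
E_n^{(j)}\geq(1+\epsilon')E^{(j)}
\qquad\big[E^{(j)}\geq(1+\epsilon)V(X),~j<n\big].
\label{fail}
\end{equation}

We obtain (\ref{main}) from a formula for complex energies. Let $\Omega$ be a
compact subset of $\mathbb C\setminus[1,\infty)$ and let $A>0$. Then, uniformly
for $E/\beta^2\in\Omega$ with $E$ at least $k^{-A}$ away from the odd levels,
\begin{equation}
m(E)-m_n(E)=2\kappa\,\frac{\psi^2(X)}{\psi^2(0)}\,e^{2X\kappa}
\left(\frac{\beta-\kappa}{\beta+\kappa}\right)^k[1+o(1)].
\label{cplx}
\end{equation}

It is useful to compare these formulas with what is already known. The
convergence of $m_n$ to $m$ follows from Markov's theorem \cite{Sz}. Pad\'e
approximation of a boundary impedance such as $m$ is closely related to Galerkin
methods \cite{DM}, and here it amounts to the Lanczos method for the inverse of
the Hamiltonian. Hanke \cite{Ha} proved superlinear error bounds for that method
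for the lowest eigenvalue of an elliptic operator, and examined their sharpness
in a model problem. Potential theory tells which eigenvalues of a large matrix
the Lanczos method finds, and it estimates the $n$th root of the error
\cite{Ku,BK}. The existence of a threshold such as $V(X)$ is to be expected from
that theory, but $n$th-root estimates leave a factor $e^{o(n)}$ undetermined.
Beckermann and Helart \cite{BH} refined the corresponding estimates for
conjugate gradients to upper bounds that hold at finite $n$. Full asymptotic
formulas for discrete orthogonal polynomials have been obtained by
Riemann-Hilbert methods when the nodes and weights are given by analytic
functions \cite{BKMM}, as they are for the Tricomi-Carlitz polynomials
\cite{WLXZ}. What is new here is the asymptotic {\it equality} (\ref{main}),
constant included, for potentials that need be neither solvable nor analytic.

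Section \ref{s2} applies these results to the potentials $|x|^N$. The proof
occupies the next three sections. In Sec.~\ref{s3} we express the error in terms
of orthogonal polynomials and collect some WKB estimates, in Sec.~\ref{s4} we
construct the polynomials of high degree, and in Sec.~\ref{s5} we deduce
(\ref{main})--(\ref{cplx}). Section \ref{s6} shows how to remove the leading
error. We treat $\cPT$-symmetric potentials in Sec.~\ref{s7} and close with some
remarks in Sec.~\ref{s8}.

\section{Power-law potentials $V(x)=|x|^N$}
\label{s2}

For these potentials $X=k^{2/(N+2)}$ and $\beta^2=k^\alpha$, where
$\alpha=2N/(N+2)$. By the semiclassical counting formula, the number of levels
below the threshold $V(X)$ is asymptotic to
\begin{equation}
\frac{2n}{\pi}\int_0^1dx\,\sqrt{1-x^N}.
\label{count}
\end{equation}
For fixed $E$ we have the expansion
\begin{equation}
e^{2X\kappa}\left(\frac{\beta-\kappa}{\beta+\kappa}\right)^k=
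\left(\frac{e^2E}{4\beta^2}\right)^k
\exp\left[-\frac{kE}{2\beta^2}+O\left(\frac{k}{\beta^4}\right)\right].
\label{fixedE}
\end{equation}
Since $\log\Psi_j^2(X)\sim-4k/(N+2)$, every fixed level obeys
\begin{equation}
\big(E_n^{(j)}-E^{(j)}\big)^{1/k}\sim\tfrac14E^{(j)}(e/k)^\alpha.
\end{equation}
Thus the coefficients that give geometric convergence for one level when the
series is truncated give {\it factorial} convergence for all levels in Pad\'e
form. We now write out the full error for fixed $j$ in three cases.

\subsection{Linear potential $N=1$}

Here $\Psi_j(x)=C_j{\rm Ai}\big(x-E^{(j)}\big)$ for $x>0$, and (\ref{main})
becomes
\begin{equation}
E_n^{(j)}-E^{(j)}\sim\frac{C_j^2}{\pi}\left(\frac{E^{(j)}}{4}\right)^k
\left(\frac ek\right)^{2k/3}\exp\left(\tfrac32E^{(j)}k^{1/3}\right).
\end{equation}
Asymptotically, $4n/(3\pi)$ of the $n$ approximate levels are accurate.

\subsection{Harmonic oscillator $N=2$}

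For this potential half of the approximate levels are accurate, and
\begin{equation}
E_n^{(j)}-(2j+1)\sim\frac{2^{j+2}}{j!\sqrt\pi}\left(\frac ke\right)^{j+1/2}
\left[\frac{(2j+1)e}{4k}\right]^k.
\end{equation}
The unexpanded formula (\ref{main}) is elementary and may be compared with
Table~VI of Ref.~\cite{BJ}. For $j=0$, $n=4$ its right side is
$8\pi^{-1/2}e^{4\sqrt5-5}(\sqrt5-2)^{10}\approx0.000125$, and the tabulated
level is $1.00013$. For $j=2$, $n=8$ it is
$1156\,\pi^{-1/2}e^35^{-9}\approx0.0067$, and the tabulated level is $5.00701$.

\subsection{Anharmonic potentials $N>2$}

When $N>2$ we can normalize the decaying solution so that
$\psi(x)\sim x^{-N/4}\exp[-2x^{1+N/2}/(N+2)]$ as $x\to\infty$, uniformly for
bounded $E$ \cite{Ol}. Then $D(E)=\psi(0)$ is an entire function. For bounded
$E$ away from the odd levels, (\ref{cplx}) and (\ref{fixedE}) give
\begin{equation}
m(E)-m_n(E)=\frac{2+o(1)}{D^2(E)}\left(\frac E4\right)^k
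\left(\frac ek\right)^{\alpha k}.
\label{anh}
\end{equation}
Writing $\Psi_j=C_j\psi$, we also have
\begin{equation}
E_n^{(j)}-E^{(j)}\sim4C_j^2\left(\frac{E^{(j)}}{4}\right)^k
\left(\frac ek\right)^{\alpha k}.
\end{equation}
For the quartic oscillator $\alpha=4/3$. As $N\to\infty$ the accurate fraction
in (\ref{count}) approaches $2/\pi$, the value known for polynomial spectral
methods on an interval \cite{WT}.

\section{Orthogonal polynomials and WKB estimates}
\label{s3}

In what follows $c$ and $C$ denote positive constants that do not depend on $k$,
and limits are taken as $k\to\infty$ unless we say otherwise. We enlarge $x_0$
so that $V\leq V(x_0)$ on $[0,x_0]$. Integrating (\ref{hyp}) gives
\begin{equation}
(x/x')^{C_0}\leq V(x)/V(x')\leq(x/x')^{c_0}\qquad(x_0\leq x\leq x').
\label{power}
\end{equation}
Both $X$ and $\beta$ tend to infinity, and $\beta X=k$. We put $E=z^2$, so that
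$\kappa$ is analytic in the $z$ plane cut along the real rays $|z|\geq\beta$.
The solution of (\ref{schr}) with $s(0)=0$, $s'(0)=1$ is called $s(x)$, or
$s(x,E)$.

\subsection{Gaussian quadrature}

For each odd level $\lambda$ let $1/\rho_\lambda=\int_0^\infty dx\,
s^2(x,\lambda)$. Let $\psi_0$ be the decaying solution at $E=0$, normalized by
$\psi_0(0)=1$. Green's identity gives $m(E)-m(0)=E\int_0^\infty dx\,
\psi_0\psi/\psi(0)$ and $\int_0^\infty dx\,s(x,\lambda)\psi/\psi(0)=
1/(\lambda-E)$. By Parseval's relation,
\begin{equation}
m(E)-m(0)=E\sum_\lambda\frac{\rho_\lambda}{\lambda(\lambda-E)}
=z^2\int\frac{d\mu(\zeta)}{1-z/\zeta},
\label{spec}
\end{equation}
where the finite measure $\mu$ has mass $\rho_\lambda/(2\lambda^2)$ at each of
the {\it nodes} $\zeta=\pm\sqrt\lambda$. Norms and inner products below refer to
$L^2(\mu)$.

Let $e_n(\zeta)=\gamma_n\zeta^{-n}+\cdots$, with $\gamma_n>0$, be the
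orthonormal polynomials in the variable $1/\zeta$. In this basis multiplication
by $1/\zeta$ is a Jacobi matrix $\mathsf J$ with zero diagonal and off-diagonal
entries $b_n=\gamma_{n-1}/\gamma_n$. We use the following classical facts
\cite{Sz}. Applying $n$-point Gaussian quadrature to the integral in
(\ref{spec}) produces $m_n$. The quadrature weights are positive, which gives
the interlacing mentioned in Sec.~\ref{s1}. The quadrature points are the
eigenvalues of the leading $n\times n$ block of $\mathsf J$. Hence, by the
min-max principle, $m_n$ has no more poles below any given energy than $m$ has.
Finally, $m-m_n=z^2\Gamma_n/e_n^2$, where we define
$$\Gamma_n(z)=\int\frac{e_n^2\,d\mu}{1-z/\zeta},\qquad
\Phi_n(z)=\int\frac{e_n\,d\mu}{1-z/\zeta}.$$
If $q$ is any polynomial in $1/\zeta$ of degree at most $n$, orthogonality gives
\begin{equation}
q(z)\Phi_n(z)=\int\frac{q\,e_n\,d\mu}{1-z/\zeta}.
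\label{repro}
\end{equation}
In particular $e_n\Phi_n=\Gamma_n$, and so
\begin{equation}
m(E)-m_n(E)=z^2\Phi_n^2(z)/\Gamma_n(z).
\label{exact}
\end{equation}

\subsection{Decaying solution at $x=X$}

For $z$ in the cut plane, integration by parts gives
$$-\psi'(X)\psi^*(X)=\int_X^\infty dx\,\big[|\psi'|^2+(V-\beta^2)|\psi|^2\big]
+\kappa^2\int_X^\infty dx\,|\psi|^2.$$
After division by $\kappa$ both terms on the right have positive real part.
Hence $\psi(X)\neq0$, and
\begin{equation}
y\equiv-\frac{\psi'(X)}{\psi(X)},\qquad\cR\equiv\frac{\kappa-y}{\kappa+y}
\qquad{\rm satisfy}\qquad\re(y/\kappa)>0,\quad|\cR|<1.
\label{refl}
\end{equation}
If $E/\beta^2\in\Omega$ and $\psi(X)=1$, the same identity shows that
$\int_X^\infty dx\,|\psi|^2\leq C|y|/\beta^2$. Green's identity gives
$y-\kappa=\int_X^\infty dx\,(V-\beta^2)e^{-\kappa(x-X)}\psi$. The Schwarz
inequality and (\ref{power}) then yield $|y-\kappa|\leq C\sqrt{\beta|y|}/k$,
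whence
\begin{equation}
y=\kappa\,[1+O(1/k)]\qquad(E/\beta^2\in\Omega).
\label{ykappa}
\end{equation}

\subsection{Regular solution at $x=X$}

Fix $\eta\geq2$ and let $z=u+iv$ with $u\geq\beta-2\eta/X$ and
$|v|\leq2\eta/X$. Put $\delta=\beta k^{-1/3}$ and
$\hat\kappa=\max(|\kappa|,\delta)$. We need two bounds, both uniform in $z$:
\begin{eqnarray}
|s'(X)|+\hat\kappa|s(X)|&\leq&C_\eta(\hat\kappa/u)^{1/2},
\label{wkb1}\\
|s'(X)-\kappa s(X)|&\leq&(|\kappa|/u)^{1/2}\big[e^{-\eta}+o(1)\big]
\quad\big[u\geq(1+\epsilon)\beta,~v=\eta/X\big].
\label{wkb2}
\end{eqnarray}

To derive them, let $X_1$ be the largest $x\leq X$ at which
$u^2-V\geq\delta^2$. By (\ref{power}), $X-X_1\leq C/\delta$, and on $[x_0,X_1]$
the function $P=z^2-V$ satisfies
$$P\sim u^2-V\geq c\big[\hat\kappa^2+u^2(X_1-x)/X\big].$$
Thus $\int_{x_0}^{X_1}dx\,|\im P^{1/2}|\leq Cu|v|\int_{x_0}^{X_1}dx\,
|P|^{-1/2}\leq C\eta$. The WKB amplitudes
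$A_\pm=P^{-1/4}[s'+P's/(4P)\pm iP^{1/2}s]$ obey \cite{Ol}
$$\big|A_\pm'\mp iP^{1/2}A_\pm\big|\leq Cg\,(|A_+|+|A_-|),\qquad
g=|V''||P|^{-3/2}+V'^2|P|^{-5/2}.$$
On $[x_0,X/2]$ we have $g\leq C/(\beta x^2)$. On $[X/2,X_1]$ we have
$V'\leq C\beta^2/X$ and $|V''|\leq C\beta^2/X^2$. Since $\delta^3=\beta^2/X$, it
follows that
\begin{equation}
\int_{x_0}^{X_1}dx\,g+\left|\frac{P'(X_1)}{P^{3/2}(X_1)}\right|\leq
C\left(\frac1\beta+\frac1{X\hat\kappa}+\frac{\delta^3}{\hat\kappa^3}\right).
\label{control}
\end{equation}
At $x_0$ we have $s'\pm izs=e^{\pm izx_0}+O(1/u)$, so
$|A_\pm(x_0)|\sim u^{-1/2}$. Gronwall's inequality now gives
$|A_\pm|\leq C_\eta u^{-1/2}$ up to $X_1$. If $X_1<X$, then $|P|\leq C\delta^2$
on $[X_1,X]$, and $|s'|+\delta|s|$ grows there by at most a bounded factor. This
proves (\ref{wkb1}). In the range of (\ref{wkb2}) we have $X_1=X$, and
(\ref{control}) tends to zero. Hence
$A_+(X)=A_+(x_0)\exp\big(i\int_{x_0}^Xdx\,P^{1/2}\big)+o(u^{-1/2})$. Because
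$V\geq0$, we have $\im P^{1/2}\geq v$. Since $\kappa=-iP^{1/2}(X)$, this proves
(\ref{wkb2}).

At a node $0<z\leq\beta$ the function $s$ is an eigenfunction, so $|s|$ and
$|s'|$ decrease beyond its turning point. We apply (\ref{wkb1}) with this
turning point in place of $X$ and with $z$ in place of $\beta$. This is allowed
for all but finitely many nodes, and for those $s$ and $s'$ are bounded. The
result is
\begin{equation}
|s'(X)|\leq Ck^{-1/6},\qquad z|s(X)|\leq Ck^{1/6}
\qquad(\mbox{nodes in }[\beta/2,\beta]),
\label{low}
\end{equation}
and both quantities are $O(k^{1/6})$ at the lower nodes.

\subsection{Density of the spectral measure}

The measure $d\nu=\zeta^2d\mu$ satisfies
\begin{equation}
\nu\big([u,u+1/X]\big)\leq C/X\quad(u\geq\beta/3),\qquad
\nu\big([0,\beta]\big)\leq C\beta.
\label{dens}
\end{equation}
To see this, take $u$ large and define $L$ by $V(L)=u^2/2$. For any real
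solution $\varphi$ at $E=u^2$, the logarithmic derivative of
$\varphi'^2+(u^2-V)\varphi^2$ on $[x_0,L]$ is at most $V'/(u^2-V)$ in modulus.
Hence $\varphi'^2+u^2\varphi^2$ stays within a constant factor of its initial
value on $[0,L]$. Integrating $s'^2$ by parts then gives
$S\equiv\int_0^Ldx\,s^2(x,u^2)\geq cL/u^2$. Variation of parameters gives
$u|s(x,\zeta^2)-s(x,u^2)|\leq CL|\zeta-u|$ on $[0,L]$ when $L|\zeta-u|\leq1$. So
for a small constant $c'$, each node with $|\zeta-u|\leq c'/L$ has
$\int_0^Ldx\,s(x,\zeta^2)s(x,u^2)\geq S/2$. By Bessel's inequality the sum of
$\rho_\lambda$ over these nodes is at most $4/S$. Thus
$\nu([u,u+c'/L])\leq C/L$. Since $L$ increases with $u$ and $L\geq cX$ for
$u\geq\beta/3$, covering by such intervals gives (\ref{dens}).

\section{Orthogonal polynomials of high degree}
\label{s4}

We now construct a polynomial $q$ of degree $n$ in $1/\zeta$, and a function $r$
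that is exactly orthogonal to all polynomials of lower degree. We show that $q$
and $r$ are close to each other, which forces both to be close to a multiple of
$e_n$. Taking the polynomial part of an explicit analytic function is a device
of Faber, Szeg\H{o}, and Widom \cite{Sz,Wi}, and our contour is a thin version
of the lenses used in Riemann-Hilbert analysis \cite{BKMM,WLXZ}. In this section
$s$ and $s'$ are evaluated at $x=X$.

\subsection{Trial polynomial}

Define
\begin{equation}
\cE(z)=e^{X\kappa}\left(\frac{z}{\beta+\kappa}\right)^k,\qquad
\mbox{so that}\qquad\frac{d}{dz}\log\cE=\frac{X\kappa}{z}.
\label{calE}
\end{equation}
The square of $\cE$ is the product of the last two factors in (\ref{main}). For
real $z>\beta$ we write
$$p=\sqrt{z^2-\beta^2},\qquad\phi=\arccos(\beta/z),\qquad\chi=Xp-k\phi,$$
and we note that $d\phi=\beta\,dz/(zp)$. On the upper side of the cut
$\kappa=-ip$ and $\cE=e^{-i\chi}$.

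Our trial function is
\begin{equation}
Q(z)=\frac{\sqrt{2\beta}\,z\,\psi(0)}{(\kappa+y)\,\psi(X)\,\cE}
=\sqrt{\frac\beta2}\,\frac{z}{\kappa\,\cE}
\big[s'+\kappa s+\cR\,(s'-\kappa s)\big].
\label{Q}
\end{equation}
The two forms agree because of the Wronskian relation $\psi(0)/\psi(X)=s'+ys$.
The function $Q$ has parity $(-1)^n$ and {\it vanishes at every node in}
$(-\beta,\beta)$. It is analytic in the cut plane except for a pole
$\tilde\gamma z^{-n}+\cdots$ at the origin, where
\begin{equation}
\tilde\gamma=\frac{\sqrt{2\beta}}{(\beta+y_0)\,\psi_0(X)}
\left(\frac{2\beta}{e}\right)^k>0
\label{lead}
\end{equation}
and $y_0$ is the value of $y$ at $E=0$. Let $q$ be the sum of the terms
$z^{-n},\ldots,z^0$ of the Laurent series of $Q$.

Near the cuts we compare $Q$ with
\begin{equation}
U(z)=\sqrt{\frac\beta2}\,\frac z\kappa
\big[(s'+\kappa s)\cE^{-1}-(s'-\kappa s)\cE\big].
\end{equation}
Changing the sign of $\kappa$ inverts $\cE$, so $U$ is analytic for $z\neq0$. On
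the real axis
\begin{equation}
U=\sqrt{2\beta}\,\frac zp\,\re\big[(ps+is')e^{i\chi}\big]\quad(z>\beta),\qquad
|U|^2\leq\frac{C_\eta\beta z}{\hat\kappa}\quad(z\geq\beta-\eta/X).
\label{Ureal}
\end{equation}
The bound follows from (\ref{wkb1}); when $|\kappa|\leq\delta$ we also use
$|\log\cE|\leq C|\kappa|^3/\delta^3$, which comes from (\ref{calE}). Let $U_*$
equal $U$ at the nodes with $|\zeta|\geq\beta$ and zero at the other nodes. We
will show that
\begin{equation}
\|q-U_*\|\to0.
\label{qU}
\end{equation}

Let $\Lambda$ be the pair of half-strips $|\re z|>\beta-\eta/X$,
$|\im z|<\eta/X$, with positively oriented boundary, and set
\begin{equation}
h=Q-U=\sqrt{\frac\beta2}\,\frac z\kappa(s'-\kappa s)\big(\cE+\cR\cE^{-1}\big),
\qquad K(z)=\frac{z}{2\pi i}\int_{\partial\Lambda}
\frac{h(\zeta)\,d\zeta}{\zeta(\zeta-z)}.
\end{equation}
Then
\begin{equation}
q=Q+K\quad\mbox{outside }\Lambda,\qquad q=U+K\quad\mbox{inside }\Lambda.
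\label{glue}
\end{equation}
Indeed, by the Plemelj formula the two right sides join into one function that
is analytic for $z\neq0$. For fixed $k$ and $z\to\infty$ we have
$|s'|+|zs|=O(e^{X|\im z|})$ and $\cE^{-1}=O(e^{-X|\im z|})$. Thus $Q$ is bounded
at infinity and $U$ is bounded in $\Lambda$. By Cauchy's theorem the joined
function does not depend on $\eta$, so we may keep $z$ at least $1/X$ from the
contour, and then $K(z)=o(z)$. The joined function is therefore a polynomial in
$1/z$. It equals $q$ because $K(0)=0$.

Next we estimate $h$ on $\partial\Lambda$. By symmetry it suffices to take
$\zeta=u+iv$ in the first quadrant. Since $|\cE|=1$ on the cut, (\ref{calE})
shows that $|\cE^{\pm1}|\leq C_\eta$ on $\partial\Lambda$. For
$u\geq(1+\epsilon)\beta$ it gives $|\cE|=e^{\eta\sin\phi}+o(1)$, where $\phi$
and $p$ are evaluated at $u$. In this range (\ref{wkb2}) yields
$$|h/\zeta|^2\leq\frac{2\beta}{up}\big[e^{-2\eta(1-\sin\phi)}+o(1)\big].$$
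For $u\leq(1+\epsilon)\beta$, (\ref{wkb1}) gives
$|h/\zeta|^2\leq C_\eta\hat\kappa/|\kappa|^2$. Since
$|\kappa|^2\geq\beta|\zeta-\beta|\geq\beta/X$, the integral over this part of
the contour is at most $C_\eta(\sqrt\epsilon+k^{-1/3}\log k)$. Letting
$k\to\infty$ and then $\epsilon\to0$, we obtain
\begin{equation}
H^2\equiv\int_{\partial\Lambda}|d\zeta|\,|h/\zeta|^2,\qquad
\limsup H^2\leq8\int_0^{\pi/2}d\phi\,e^{-2\eta(1-\sin\phi)}.
\label{H}
\end{equation}
The right side tends to zero as $\eta\to\infty$.

It remains to bound $\|K\|^2=\int d\nu\,|K/\zeta|^2$. Each horizontal half-line
contributes to $K(z)/z$ a Cauchy integral whose $L^2$ norm on any line
$\im z={\rm const}$ with $|\im z|\leq1/X$ is at most $H$. We bound its squared
modulus at a node by the mean over a disk of radius $1/X$ and use (\ref{dens}).
The nodes with $|\zeta|\geq\beta/2$ then contribute at most $CH^2$, with $C$
independent of $\eta$. So do the remaining nodes, where the Schwarz inequality
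bounds the Cauchy integral by $CH\beta^{-1/2}$. Within a distance $1/X$ of the
vertical segments $h$ is analytic and $|h/\zeta|^2\leq C_\eta Xk^{-1/3}$. After
bending these segments away from the real point $z$ if necessary, we see that
their contribution to $K(z)/z$ is at most
$C_\eta X^{1/2}k^{-1/6}/\big(1+X\big||z|-\beta\big|\big)$. By (\ref{dens}) its
squared norm in $L^2(\nu)$ is $O(k^{-1/3})$. Thus $\|K\|\leq CH+o(1)$.

By (\ref{glue}), $q-U_*=K$ at all nodes except those with
$\beta-\eta/X<|\zeta|<\beta$. There we have the extra term $U$, whose squared
norm is $O(k^{-2/3})$ by (\ref{Ureal}) and (\ref{dens}). Since $q$ and $U_*$ do
not depend on $\eta$, we may let $\eta\to\infty$, and (\ref{qU}) follows. In the
same way, the Schwarz inequality and (\ref{H}) give
\begin{equation}
q(z)-Q(z)=o\big(\beta^{1/2}\big)\qquad(E/\beta^2\in\Omega).
\label{qQ}
\end{equation}

\subsection{Exactly orthogonal functions}

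For fixed $l=0,1,2,\ldots$ let $B_l(t)=\sqrt{\pi t/2}\,J_{k+2l+1/2}(t)$. This
Riccati-Bessel function is entire and has parity $(-1)^n$. For fixed $k$, $B_l$
and $B_l'$ are $O(e^{|\im t|})$, and $B_l(t)\sim t^{k+2l+1}/(2k+4l+1)!!$ as
$t\to0$. Define
\begin{eqnarray}
r_l(z)&=&2\sqrt\beta\,\big[zsB_l'(Xz)-s'B_l(Xz)\big],\nonumber\\
R_l(z)&=&2\sqrt\beta\,\big[z\psi(X)B_l'(Xz)-\psi'(X)B_l(Xz)\big]/\psi(0).
\end{eqnarray}
The function $r_l$ is bounded on the real axis, and $R_l-mr_l$ is entire. We
claim that $r_l$ is orthogonal to $\zeta^{-a}$ for $0\leq a\leq n$, with the one
exception
\begin{equation}
\langle r_0,\zeta^{-n}\rangle=2\sqrt\beta\,\psi_0(X)\,\frac{X^{k+1}}{(2k+1)!!}
\left(\frac{k+1}{X}+y_0\right).
\label{res}
\end{equation}

By parity we may assume that $n-a$ is even. Then $M(E)=z^{-a-4}R_l(z)$ is
meromorphic in $E$. Its residues at the odd levels are absolutely summable, with
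sum $-\langle r_l,\zeta^{-a}\rangle$. It is regular at $E=0$ unless $l=0$ and
$a=n$, in which case it has a simple pole whose residue is the right side of
(\ref{res}). We must show that all the residues add up to zero.

Keep $k$ fixed and let $E\to\pm i\infty$. Then
$s'\sim\kappa s\sim\frac12e^{X\kappa}$, so (\ref{refl}) gives
$|s'+ys|\geq c|e^{X\kappa}|(1+|y/\kappa|)$. Hence
$R_l=2\sqrt\beta\,(zB_l'+yB_l)/(s'+ys)=O(z)$, and $EM(E)\to0$. Now subtract from
$M$ the sum of its pole terms. By (\ref{spec}) the resulting entire function is
$O\big(e^{C_k|E|^{1/2}}(1+1/|\im E|)\big)$ for some constant $C_k$. Averaging
the logarithm of its modulus over unit disks shows that its order is at most
$1/2$. It tends to zero along the imaginary axis, so it vanishes identically by
the Phragm\'en-Lindel\"of theorem. Thus $M$ is the sum of its pole terms, and
$EM(E)\to0$ proves the claim.

Combining (\ref{res}) with (\ref{lead}) and Stirling's formula, we find that
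\begin{equation}
\langle q,r_0\rangle\sim\frac{2\sqrt2\,k\,(2k/e)^k}{(2k+1)!!}\to1,\qquad
\langle q,r_l\rangle=0\quad(l\geq1).
\label{pair}
\end{equation}

\subsection{Comparison of the two constructions}

The uniform large-order expansions of Bessel functions (Ref.~\cite{DLMF},
Secs.~10.19 and 10.20) give the following for fixed $l$ and real $z>0$, the
argument being $Xz$. Uniformly for $z\geq(1+\epsilon)\beta$,
\begin{equation}
B_l=(z/p)^{1/2}\sin\chi_l+o(1),\qquad B_l'=(p/z)^{1/2}\cos\chi_l+o(1),
\label{debye}
\end{equation}
where $\chi_l=\chi+\pi/4-(2l+\frac12)\phi$. For $\beta\leq z\leq2\beta$ one has
$|B_l|\leq C(\beta/\hat\kappa)^{1/2}$ and $|B_l'|\leq C(\hat\kappa/\beta)^{1/2}$.
For $z\leq\beta$ one has $|B_l|\leq Ck^{1/6}$ and $|B_l'|\leq Ck^{-1/6}$, and
both functions are $O(e^{-ck})$ for $z\leq(1-\epsilon)\beta$.

Take a fixed real polynomial $\Pi(w)=\sum_ld_lw^l$ with $d_0=1$, and put
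$r=\sum_ld_lr_l$. With $w=e^{-2i\phi}$ we have
$\sqrt{1-w}=(2p/z)^{1/2}e^{i\pi/4-i\phi/2}$. So (\ref{debye}) and (\ref{wkb1})
give, for $z\geq(1+\epsilon)\beta$,
$$r=\sqrt{2\beta}\,\frac zp\,\re\big[(ps+is')e^{i\chi}\,\Pi(w)\sqrt{1-w}\,\big]
+o\big(\beta^{1/2}\big).$$
Comparing this with (\ref{Ureal}), we get
$|U-r|^2\leq C(\beta z/p)\,|1-\Pi(w)\sqrt{1-w}|^2+o(\beta)$.

At the nodes with $(1-\epsilon)\beta\leq|\zeta|\leq(1+\epsilon)\beta$,
(\ref{wkb1}) and (\ref{low}) show that $r^2=O(\beta)$, uniformly in
$\epsilon\leq1/2$. By (\ref{Ureal}) and (\ref{dens}) these nodes contribute
$O(\sqrt\epsilon)+o(1)$ to $\|U_*-r\|^2$. At the lower nodes $r$ is
exponentially small. We sum over the upper nodes with the help of (\ref{dens}),
let $k\to\infty$ and then $\epsilon\to0$, and use (\ref{qU}). The result is
\begin{equation}
\limsup\|q-r\|^2\leq C\int_0^{\pi/2}d\phi\,\big|1-\Pi(w)\sqrt{1-w}\big|^2,
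\label{qr}
\end{equation}
where $C$ does not depend on $\Pi$. The right side is as small as we please if
$\Pi$ is a long enough partial sum of the Taylor series of $(1-\tau w)^{-1/2}$,
with $\tau<1$ close to 1.

Now write $q=\xi e_n+q_1$ and $r=\xi'e_n+r_\perp$, where $\xi>0$, $q_1$ has
degree less than $n$, and $r_\perp$ is orthogonal to all polynomials of degree
at most $n$. Then $\|q-r\|^2=(\xi-\xi')^2+\|q_1\|^2+\|r_\perp\|^2$, while
$\xi\xi'\to1$ by (\ref{pair}). Since $q$ does not depend on $\Pi$, we conclude
that
\begin{equation}
\|q-e_n\|\to0,\qquad\gamma_n\sim\tilde\gamma.
\label{key}
\end{equation}

\section{Error of the Pad\'e approximants}
\label{s5}

\subsection{Complex energies}

Let $k$ vary continuously in (\ref{defs}) and denote $d/dk$ by a dot. Then
$\beta\dot X+X\dot\beta=1$. Both terms are positive, so
$0<\dot\beta/\beta<1/k$. From (\ref{ykappa}),
$$\frac{d}{dk}\log\frac{(2\beta/e)^k}{\psi_0(X)}
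=\log2\beta+(y_0-\beta)\dot X=\log2\beta+o(1).$$
Hence (\ref{lead}) and (\ref{key}) give
\begin{equation}
b_n\sim1/(2\beta).
\label{bn}
\end{equation}
It follows that for fixed $0<\sigma<1$,
\begin{equation}
\frac{1-o(1)}{1+\sigma}\leq2\beta b_l\leq\frac{1+o(1)}{1-\sigma}
\qquad(|l-n|\leq\sigma k).
\label{slow}
\end{equation}

Consider the distribution of $t=\beta/\zeta$ under the probability measure
$e_n^2d\mu$. We use a standard moment argument \cite{Ne}. The odd moments
vanish. The moment of order $2a$ is $\beta^{2a}(\mathsf J^{2a})_{nn}$, which is
a sum of $\binom{2a}{a}$ products of factors $\beta b_l$ with $|l-n|\leq a$. For
fixed $a$ it tends to $4^{-a}\binom{2a}{a}$, so the distribution tends to
$dt/(\pi\sqrt{1-t^2})$. For $a=\lfloor\sigma k\rfloor$ it is at most
$[(1+o(1))/(1-\sigma)]^{2a}$. Choosing $\sigma$ small, we see that for each
$\epsilon>0$ the set $|t|>1+\epsilon$ has probability $O(e^{-ck})$.

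Let $E$ be as in (\ref{cplx}), and take $\epsilon<1$ so small that
$|1-z/\zeta|\geq c$ for $|t|\leq1+\epsilon$. At the other nodes
$|1-z/\zeta|^{-1}\leq Ck^{A+2}$, so they contribute exponentially little to each
of the following:
\begin{equation}
\Gamma_n(z)=\frac\beta\kappa+o(1),\qquad
\int\frac{e_n^2\,d\mu}{|1-z/\zeta|^2}=O(1),\qquad
\Phi_n(z)=O\big(\beta^{-1/2}\big).
\label{three}
\end{equation}
The last estimate uses the Schwarz inequality and
$\mu(|\zeta|\geq\beta/2)\leq C/\beta$, which follows from (\ref{dens}). Now
(\ref{repro}), (\ref{key}), and (\ref{three}) give $q\Phi_n=\beta/\kappa+o(1)$.
By (\ref{qQ}) the same is true of $Q\Phi_n$. Thus (\ref{exact}) becomes
$$m-m_n=\frac{\beta z^2}{\kappa\,Q^2}[1+o(1)].$$
Substituting (\ref{Q}) and (\ref{ykappa}), we obtain (\ref{cplx}).

\subsection{Levels below $V(X)$}

We first need crude bounds on the level spacing. For $0\leq E\leq\beta^2$
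normalize the decaying solution by $\psi(0)=\cos\vartheta$,
$\psi'(0)=\sin\vartheta$. The levels are the points where $\vartheta$ is a
multiple of $\pi/2$, and $d\vartheta/dE=\int_0^\infty dx\,\psi^2$. We have
\begin{equation}
|\psi(x)|\leq Ck,\qquad ck^{-3}\leq d\vartheta/dE\leq Ck^3.
\label{crude}
\end{equation}
For $E\leq V(x_0)$ this is clear by continuity. For larger $E$ the quantity
$\psi'^2+(E-V)\psi^2$ is $O(\beta^2)$ on $[0,x_0]$ and decreases afterwards, so
$|\psi'|\leq C\beta$ and $|\psi|\leq C\beta X$ up to the turning point. Beyond
that point $|\psi|$ decreases, and beyond $2X$ it decays at least as fast as
$e^{-c\beta(x-2X)}$. This gives the upper bounds. The interval $[0,1/\beta]$
alone gives the lower bound. Adjacent levels below $\beta^2$ are therefore at
least $ck^{-3}$ apart.

Let $E^{(j)}\leq(1-\epsilon)\beta^2$. For even $j$ put $F=m$, $F_n=m_n$, and
$\psi(0)=1$. For odd $j$ put $F=-1/m$, $F_n=-1/m_n$, and $\psi'(0)=1$. In both
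cases $F$ maps the upper half-plane into itself, so the residues in its
partial-fraction expansion all have the same sign. In a disk of radius $ck^{-3}$
about $E^{(j)}$ this gives
\begin{equation}
F(E)=F'\big(E^{(j)}\big)\big(E-E^{(j)}\big)
\big[1+O\big(k^3|E-E^{(j)}|\big)\big],\qquad
F'\big(E^{(j)}\big)=\int_0^\infty dx\,\psi^2.
\label{lin}
\end{equation}
In this disk $F$ is bounded, and $\psi(X)$ is analytic in $E$ and nonzero. By
Gronwall's inequality the logarithm of $|\psi'|+\beta|\psi|$ changes by $O(k)$
across $[0,X]$. Together with (\ref{ykappa}), this shows that the harmonic
function $\log|\psi(X)|$ is $O(k)$. Its gradient is then $O(k^4)$ in the smaller
disk ${\mathcal D}_j$ of radius $k^{-5}$, where $\psi(X)$ is therefore constant
up to a factor $1+o(1)$. The same holds for $\kappa$ and, by (\ref{calE}), for
$\cE$.

Let $\Delta$ be the value of $2\kappa\psi^2(X)\cE^2$ at $E^{(j)}$. Integrating
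(\ref{calE}) down from $\cE(\beta)=1$ and using (\ref{crude}), we see that
$\Delta=O(e^{-ck})$. On the boundary of ${\mathcal D}_j$ we have
$|F|\geq ck^{-8}$, and (\ref{cplx}) gives
\begin{equation}
F-F_n=\Delta\,[1+o(1)].
\label{FFn}
\end{equation}
For odd $j$ we have used $m-m_n\sim m^2\Delta=o(m)$ and $F-F_n=(m-m_n)/(mm_n)$.
By the argument principle $F_n$ has one more zero than it has poles in
${\mathcal D}_j$.

Thus each disk with odd $j$ contains at least one pole of $m_n$. But $m_n$ has
no more poles below any energy than $m$ has. So each of these disks contains
exactly one, and there are no other poles up to the top of the highest disk,
even or odd. Consequently $F_n$ has no pole and exactly one zero in every
${\mathcal D}_j$, and by interlacing this zero is $E_n^{(j)}$. The maximum
principle extends (\ref{FFn}) to the interior of the disk. Setting $E=E_n^{(j)}$
and using (\ref{lin}), we get
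$$E_n^{(j)}-E^{(j)}\sim\frac{2\kappa\,\psi^2(X)\,\cE^2}{\int_0^\infty dx\,\psi^2}
=4\kappa\,\Psi_j^2(X)\,\cE^2.$$
All of the estimates are uniform in $j$, so this proves (\ref{main}).

\subsection{Levels above $V(X)$}

Let $\cN(E)$ and $\cN_n(E)$ count the poles of $m$ and of $m_n$ below $E$. These
are the numbers of eigenvalues greater than $E^{-1/2}$ of $\mathsf J$ and of its
block with indices $0,\ldots,n-1$. Consider a second block, with indices
$n+1,\ldots,n+L$, where now $L=\lfloor\sigma k\rfloor$. By (\ref{slow}), $\beta$
times this block is within $O(\sigma)+o(1)$ in norm of the tridiagonal matrix
with off-diagonal entries $1/2$, whose eigenvalues are $\cos[\pi a/(L+1)]$,
$1\leq a\leq L$. For small $\sigma$ the second block thus has at least
$c_\epsilon k$ eigenvalues greater than $[(1+\epsilon)\beta^2]^{-1/2}$, where
$c_\epsilon>0$. No entry of $\mathsf J$ connects the two blocks, so the min-max
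principle gives
\begin{equation}
\cN_n(E)\leq\cN(E)-c_\epsilon k\qquad\big[E\geq(1+\epsilon)\beta^2\big].
\label{deficit}
\end{equation}

Under (\ref{hyp}), Dirichlet-Neumann bracketing \cite{RS} gives the usual
counting formula $\cN(E)\sim I(E)=\pi^{-1}\int_0^\infty dx\,(E-V)_+^{1/2}$. From
(\ref{power}) we have $EI'(E)\leq CI(E)$ for large $E$. Now let
$E^{(j)}\geq(1+\epsilon)\beta^2$ with $j<n$, and put $E=(1+\epsilon')E^{(j)}$.
Then $\cN(E)\leq[1+C\epsilon'+o(1)]j/2$. If $\epsilon'$ is small,
(\ref{deficit}) gives $2\cN_n(E)+1<j$ for large $n$. Hence fewer than $j$
approximate levels lie below $E$, which proves (\ref{fail}).

\section{Extrapolation}
\label{s6}

The Shanks transformation used in Ref.~\cite{BJ} is designed for errors whose
successive ratios are constant. For the Pad\'e levels the ratio depends on $n$,
but we can calculate it. Let $\omega=(\beta-\kappa)/(\beta+\kappa)$. At fixed
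$E=E^{(j)}$,
$$\frac{d}{dk}\log\big[\Psi_j^2(X)\,\cE^2\big]=2(\kappa-y)\dot X+\log\omega
=\log\omega+o(1).$$
Thus (\ref{main}) implies that
$E_n^{(j)}-E^{(j)}\sim\omega\big(E_{n-1}^{(j)}-E^{(j)}\big)$, and this remains
true if $\omega$ is evaluated at the known number $E_n^{(j)}$. Therefore
\begin{equation}
\hat E_n^{(j)}=\frac{E_n^{(j)}-\omega E_{n-1}^{(j)}}{1-\omega}
\qquad\mbox{satisfies}\qquad
\hat E_n^{(j)}-E^{(j)}=o\big(E_n^{(j)}-E^{(j)}\big).
\end{equation}
This improvement requires no further series coefficients and no knowledge of the
eigenfunction. It also encloses the levels from both sides. For all sufficiently
large $n$ and all levels in the range of (\ref{main}),
\begin{equation}
2\hat E_n^{(j)}-E_n^{(j)}<E^{(j)}<E_n^{(j)}.
\label{encl}
\end{equation}

\section{$\cPT$-symmetric potentials $-(ix)^N$}
\label{s7}

For $N>2$ the eigenvalue problem for $-(ix)^N$ may be posed on the two rays
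$x=\pm e^{\mp i\theta}t$, $t>0$, where $\theta=(N-2)\pi/(2N+4)$ \cite{BB}. Its
eigenvalues are real and positive \cite{DDT}. As noted in Ref.~\cite{BJ} for
$N=3$, on these rays the equation reduces to (\ref{schr}) with potential $t^N$
and energy $e^{\mp2i\theta}E$. Matching logarithmic derivatives at the origin
gives the quantization condition
\begin{equation}
G(E)\equiv e^{i\theta}m\big(e^{-2i\theta}E\big)
+e^{-i\theta}m\big(e^{2i\theta}E\big)=0,
\label{G}
\end{equation}
where $m$ belongs to $|x|^N$. The poles of the two terms lie on the distinct
rays $\arg E=\pm2\theta$. Hence the two decaying solutions never vanish at the
origin together, and the zeros of $G$ are precisely the eigenvalues.

Let $G_n$ be obtained by replacing $m$ with $m_n$ in (\ref{G}). By (\ref{anh}),
$G_n\to G$ uniformly on compact sets that avoid the poles. By (\ref{main}), a
small disk about a pole of $G$ contains exactly one pole of $G_n$ for large $n$,
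and so by the argument principle it contains no zero. Thus, in any bounded
region the zeros of $G_n$ converge to the zeros of $G$, with the correct
multiplicities. Every eigenvalue is found, and there are {\it no spurious
limits}.

Equation (\ref{anh}) and Rouch\'e's theorem show that near a zero $E$ of $G$ of
multiplicity $d$, the zeros $E_n$ of $G_n$ converge faster than any exponential.
In particular $(E_n/E)^k\to1$, and so
$|E_n-E|^d=O\big((E/4)^k(e/k)^{\alpha k}\big)$. At a simple zero $E_n$ is real
for large $n$, because $G_n$ is real on the real axis. Substituting (\ref{anh})
into $G(E_n)=(G-G_n)(E_n)$, we then obtain
\begin{equation}
E_n-E=\frac{4}{G'(E)}\left(\frac E4\right)^k\left(\frac ek\right)^{\alpha k}
\left\{\re\frac{e^{-i(2k-1)\theta}}{D^2(e^{-2i\theta}E)}+o(1)\right\}.
\end{equation}
The error oscillates inside an envelope that has the same factorial decay as in
the Hermitian problem. For $ix^3$ we have $\alpha=6/5$ and $\theta=\pi/10$, so
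the leading oscillation has period 10 in $n$.

\section{Brief comments}
\label{s8}

We have shown that $n$ terms of the small-energy series, summed in Pad\'e form,
resolve the spectrum up to the energy $V(X)$, where $X\sqrt{V(X)}=n+1$, and no
further. Below this energy the error of each level is given by (\ref{main}). The
relation between $n$ and $X$ can also be read backwards. The numbers $b_n$ are
determined by the series alone, and (\ref{bn}) and (\ref{power}) imply that
$V(2nb_n)\sim1/(4b_n^2)$. Thus the high orders of the series display the
behavior of the potential at large distances.

The analysis has two limitations. We have not estimated how fast the ratio of
the two sides of (\ref{main}) approaches 1, so (\ref{encl}) is not a certified
enclosure at any specified $n$. Also, (\ref{hyp}) excludes hard walls and
potentials that grow faster than every power. It would be interesting to remove
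these restrictions and to find the corresponding threshold for nonseparable
problems in more than one dimension.

\begin{thebibliography}{99}

\bibitem{BJ} C.~M.~Bender and H.~F.~Jones, ``Calculation of low-lying energy
levels in quantum mechanics,'' arXiv:1402.1158.

\bibitem{AF} P.~Amore and F.~M.~Fern\'andez, ``Small-energy series for
one-dimensional quantum-mechanical models with non-symmetric potentials,''
arXiv:1410.5813.

\bibitem{Sz} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American
Mathematical Society, Providence, 1975).

\bibitem{DM} V.~Druskin and S.~Moskow, Math. Comp. {\bf 71}, 995 (2002).

\bibitem{Ha} M.~Hanke, ``Superlinear convergence rates for the Lanczos method
applied to elliptic operators,'' Numer. Math. {\bf 77}, 487 (1997).

\bibitem{Ku} A.~B.~J.~Kuijlaars, ``Which eigenvalues are found by the Lanczos
method?'' SIAM J. Matrix Anal. Appl. {\bf 22}, 306 (2000).

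\bibitem{BK} B.~Beckermann and A.~B.~J.~Kuijlaars, ``Superlinear convergence of
conjugate gradients,'' SIAM J. Numer. Anal. {\bf 39}, 300 (2001).

\bibitem{BH} B.~Beckermann and T.~Helart, ``On the sharpness of the weighted
Bernstein-Walsh inequality, with applications to the superlinear convergence of
conjugate gradients,'' arXiv:1707.07871.

\bibitem{BKMM} J.~Baik, T.~Kriecherbauer, K.~T.-R.~McLaughlin, and P.~D.~Miller,
{\it Discrete Orthogonal Polynomials: Asymptotics and Applications} (Princeton
University Press, Princeton, 2007).

\bibitem{WLXZ} X.-B.~Wu, Y.~Lin, S.-X.~Xu, and Y.-Q.~Zhao, ``Uniform asymptotics
for discrete orthogonal polynomials on infinite nodes with an accumulation
point,'' arXiv:1410.3948.

\bibitem{Ol} F.~W.~J.~Olver, {\it Asymptotics and Special Functions} (Academic,
New York, 1974), Chap.~6.

\bibitem{WT} J.~A.~C.~Weideman and L.~N.~Trefethen, SIAM J. Numer. Anal.
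{\bf 25}, 1279 (1988).

\bibitem{Wi} H.~Widom, Adv. Math. {\bf 3}, 127 (1969).

\bibitem{DLMF} F.~W.~J.~Olver {\it et al.} (eds.), {\it NIST Handbook of
Mathematical Functions} (Cambridge University Press, Cambridge, 2010).

\bibitem{Ne} P.~Nevai, {\it Orthogonal Polynomials}, Mem. Amer. Math. Soc.
{\bf 18}, No.~213 (1979).

\bibitem{RS} M.~Reed and B.~Simon, {\it Methods of Modern Mathematical Physics
IV} (Academic, New York, 1978), Sec.~XIII.15.

\bibitem{BB} C.~M.~Bender and S.~Boettcher, Phys. Rev. Lett. {\bf 80}, 5243
(1998).

\bibitem{DDT} P.~Dorey, C.~Dunning, and R.~Tateo, J. Phys. A {\bf 34}, 5679
(2001).

\end{thebibliography}

\end{document}
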